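# The string of diamonds is asymptotically extremal for rumour spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ and $A$ be the spread times of the synchronous and asynchronous push&pull protocols on a connected $n$-vertex graph. Angel, Mehrabian and Peres proved that $\mathbb ES=O(n^{1/3}(\mathbb EA)^{2/3}\log n)$. We remove the logarithm and determine the optimal leading constant: whenever $\mathbb EA=o(n)$,
$$\mathbb ES\le\big((4/\pi)^{1/3}+o(1)\big)\,n^{1/3}(\mathbb EA)^{2/3}.$$
Strings of diamonds attain this constant throughout the range $\log n\ll\mathbb EA\ll n$. The bound follows from a coupling that compares the two informed sets with an exponentially small error probability. As a consequence, the largest possible ratio of the two expected spread times is $\Theta((n/\log n)^{1/3})$. The same holds for the guaranteed spread times.

## 1. Introduction

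Let $G=(V,E)$ be a connected simple graph on $n\ge2$ vertices, and let $d_u$ be the degree of $u$. Initially one vertex $s$ knows a rumour. When a vertex *calls*, it picks a uniformly random neighbour, and if one of the two knows the rumour then the other learns it.

* In the **synchronous** protocol, every vertex calls once in each round $1,2,\dots$. A vertex informed in round $j$ can pass the rumour on from round $j+1$. Let $\tau(v)$ be the round in which $v$ is informed, with $\tau(s)=0$, and let $S=\max_v\tau(v)$.
* In the **asynchronous** protocol, the vertices call at the times of independent Poisson processes of rate 1. Let $\alpha(v)$ be the time at which $v$ is informed, and let $A=\max_v\alpha(v)$.

All logarithms are natural.

### Previous results

Acan, Collevecchio, Mehrabian and Wormald [1] proved that the synchronous protocol is slower by a factor of at most $\widetilde O(n^{2/3})$. They also introduced the *string of diamonds*, on which it is slower by a factor of $\widetilde\Omega(n^{1/3})$. Giakkoupis, Nazari and Woelfel [4] improved the upper bound to $O(\sqrt n)$.

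To our knowledge, the best previous result is due to Angel, Mehrabian and Peres [2]. They showed that for every $K>0$ there is a $C$ such that, for all $t\ge1$,
$$\mathbb P\big[S>C(t+n^{1/3}t^{2/3}\log n)\big]\le\mathbb P[A>t]+Cn^{-K}.\tag{1}$$
They deduced that $\mathbb ES=O(n^{1/3}(\mathbb EA)^{2/3}\log n)$, and that
$$\Omega\big((n/\log n)^{1/3}\big)\le\max_{G,s}\frac{\mathbb ES}{\mathbb EA}\le O\big(n^{1/3}\log^{2/3}n\big).$$
These two bounds differ by a factor of $\log n$.

### New results

Put
$$\kappa=(4/\pi)^{1/3}=1.0838\ldots$$

**Theorem 1.** For every $(G,s)$ there is a coupling of the two protocols with the following property. For every $\varepsilon>0$ there are $C,c>0$, depending only on $\varepsilon$, such that, with
$$g(t)=(\kappa+\varepsilon)\,n^{1/3}t^{2/3}+Ct,$$
we have for all $t>0$
$$\mathbb P\big[\text{some }v\text{ has }\alpha(v)\le t\text{ and }\tau(v)>g(t)\big]\le Ce^{-c\,g(t)}.$$
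In particular,
$$\mathbb P[S>g(t)]\le\mathbb P[A>t]+Ce^{-c\,g(t)}.\tag{2}$$

**Corollary 2.** For every $\varepsilon>0$ there is a $C_\varepsilon$ such that, for all $(G,s)$,
$$\mathbb ES\le(\kappa+\varepsilon)\,n^{1/3}(\mathbb EA)^{2/3}+C_\varepsilon\,\mathbb EA.$$

Since $\mathbb EA=O(n)$ by [1], this gives $\mathbb ES=O(n^{1/3}(\mathbb EA)^{2/3})$ for all graphs. The linear term is negligible when $\mathbb EA=o(n)$. It cannot be deleted, because a path started at an endpoint has $\mathbb ES\sim4n/3$ and $\mathbb EA\sim n$ [1], and $4/3>\kappa$.

**Theorem 3.** Let $t=t(n)$ satisfy $t/\log n\to\infty$ and $t/n\to0$. There are $n$-vertex graphs with starting vertices such that $\mathbb EA\le(1+o(1))t$, $A\le(1+o(1))t$ with probability $1-o(1)$, and always
$$S\ge(\kappa-o(1))\,n^{1/3}t^{2/3}.$$
Hence $\kappa$ cannot be replaced by a smaller constant in Theorem 1 or Corollary 2.

Following [1], the *guaranteed spread time* $\operatorname{gst}_{\mathsf s}(G)$ is the least $t$ such that $\mathbb P[S>t]\le1/n$ for every starting vertex. Define $\operatorname{gst}_{\mathsf a}(G)$ in the same way from $A$. Finding the largest ratio of these two quantities is an open problem in [1, Section 1.1]. The next result answers it up to a constant factor and closes the logarithmic gap of [2].

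**Corollary 4.** With maxima taken over connected $n$-vertex graphs,
$$\Big(\frac{16}{27\pi}-o(1)\Big)^{1/3}\Big(\frac n{\log n}\Big)^{1/3}\le\max_{G,s}\frac{\mathbb ES}{\mathbb EA}\le\Big(\frac8\pi+o(1)\Big)^{1/3}\Big(\frac n{\log n}\Big)^{1/3},$$
and
$$\max_G\frac{\operatorname{gst}_{\mathsf s}(G)}{\operatorname{gst}_{\mathsf a}(G)}=\Theta\big((n/\log n)^{1/3}\big).$$

### Method

We use the coupling of [2], but in the opposite direction. The proof in [2] bounds the number of edges on an asynchronous geodesic and loses $O(\log n)$ rounds per edge. We condition on the entire synchronous run, which divides the graph into layers, and bound from below the asynchronous time needed to cross them.

After this conditioning, essentially the only fast way to advance is through a *cherry*: a vertex that calls two much-called vertices in consecutive rounds. Section 3 reduces the problem to cherries. Section 4 shows that no graph has asymptotically more total cherry weight than a string of diamonds. Section 5 converts this into a lower bound on time and proves Theorem 1. Section 6 proves the remaining results.

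### Standard tools

* **Harris's inequality** [5]. For increasing events $E_1,\dots,E_r$ determined by independent real random variables, $\mathbb P[\bigcap E_i]\ge\prod\mathbb P[E_i]$.
* **Bounded differences** [6]. Suppose a function $f$ of $N$ independent random vectors changes by at most $b$ when one vector is changed. Then $\mathbb P[f<\mathbb Ef-x]\le\exp(-2x^2/(Nb^2))$ for $x>0$.
* **Negative association of bin loads** [3]. Throw balls independently into bins, each ball with its own distribution, and let $Y_v$ be the load of bin $v$. If the functions $f_v\ge0$ are all nondecreasing, or all nonincreasing, then $\mathbb E\prod_vf_v(Y_v)\le\prod_v\mathbb Ef_v(Y_v)$. Balls may also be discarded, by using an extra bin.

## 2. The coupling

For $u\in V$ and $j\ge1$, let $\chi_u(j)$ be a uniform neighbour of $u$, and let $\xi_u(j)$ be exponential with mean 1. All these variables are independent. Let $\mathcal F_j$ be the $\sigma$-field generated by those with round index at most $j$.

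Run the synchronous protocol with $u$ calling $\chi_u(j)$ in round $j$. This defines $\tau$. We write $\mathbb P_\chi$ and $\mathbb E_\chi$ for probability and expectation conditional on all the calls. Under $\mathbb P_\chi$, the $\xi_u(j)$ are still independent exponentials with mean 1.

An *arc* is an ordered pair $e=(u,v)$ of adjacent vertices, with *tail* $u$ and *head* $v$. Define
$$q_e=\min\{\tau(u),\tau(v)\},\qquad r_e=\min\{j>q_e:\chi_u(j)=v\},$$
$$J_e=\{q_e+1,\dots,r_e\},\qquad X_e=\sum_{j\in J_e}\xi_u(j).$$
These are almost surely finite. One end of $e$ is informed before round $r_e$, so both ends are informed by the end of that round. Thus
$$q_e\le\tau(u),\tau(v)\le r_e.\tag{3}$$

The next lemma is from [2]. We include a short proof.

**Lemma 5.** The variables $X_e$ are independent, and $X_{(u,v)}$ is exponential with rate $1/d_u$.

*Proof.* Fix numbers $\lambda_e\ge0$ and put
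$$M_j=\prod_{e=(u,v)}\exp\Big(-\lambda_e\sum_{i\in J_e,\ i\le j}\xi_u(i)\Big)\,(1+d_u\lambda_e)^{\mathbf 1\{r_e\le j\}}.$$
The event $\{j\in J_e\}$ belongs to $\mathcal F_{j-1}$. Let $\Lambda_u$ be the sum of $\lambda_e$ over the arcs $e$ with tail $u$ and $j\in J_e$. Then
$$\frac{M_j}{M_{j-1}}=\prod_u e^{-\Lambda_u\xi_u(j)}\Big(1+d_u\sum_{e=(u,v):\ j\in J_e}\lambda_e\mathbf 1\{\chi_u(j)=v\}\Big).$$
Given $\mathcal F_{j-1}$, the factors are independent, and each has mean $(1+\Lambda_u)^{-1}(1+\Lambda_u)=1$. So $(M_j)$ is a bounded martingale with $M_0=1$. Letting $j\to\infty$ gives
$$\mathbb E\exp\Big(-\sum_e\lambda_eX_e\Big)=\prod_{e=(u,v)}(1+d_u\lambda_e)^{-1}.\qquad\square$$

Give each edge $uv$ the length $\min\{X_{(u,v)},X_{(v,u)}\}$, and let $\alpha(v)$ be the resulting distance from $s$ to $v$. By Lemma 5 and memorylessness, $\{v:\alpha(v)\le t\}$ is a Markov process in which the rumour crosses each boundary edge $uv$ at rate $1/d_u+1/d_v$. This is the law of the asynchronous protocol, as in [1, 2]. We use this coupling from now on.

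## 3. Reduction to cherries

Fix an integer $B\ge1$ and a real $\theta>0$. They will be chosen in Sections 4 and 5.

### 3.1 Definitions

An arc $e$ is *short* if $|J_e|\le2$, and *long* otherwise. An arc with tail $u$ is determined by $r_e$, and (3) gives $\tau(u)\le r_e\le\tau(u)+|J_e|$. Therefore:

> Each vertex is the tail of at most 3 short arcs, and of at most $\ell+1$ arcs with $|J_e|=\ell$.

A *hub* is a vertex that is the head of more than $B$ short arcs. The set $H$ of hubs satisfies
$$|H|\le3n/B.\tag{4}$$

For a set $F$ of arcs, let $J_F=\bigcup_{e\in F}J_e$. If two arcs share a vertex, their real intervals $[q_e,r_e]$ intersect, by (3). So $J_F$ is an interval of integers whenever the underlying edges of $F$ form a connected graph.

A *fork* is a set $F$ of two short arcs with the same tail. Their values of $r_e$ differ, so $|J_F|\ge2$. The fork is *narrow* if $|J_F|=2$, and *wide* otherwise. A **cherry** is a narrow fork both of whose heads are hubs.

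Let $F$ be a cherry with tail $u$ and $J_F=\{i+1,i+2\}$. Its heads are $x=\chi_u(i+1)$ and $y=\chi_u(i+2)$, and $J_{(u,x)}=\{i+1\}$. By (3),
$$\min\{\tau(u),\tau(x)\}=i,\qquad\tau(x)\in\{i,i+1\},\qquad\tau(y)\in\{i,i+1,i+2\}.\tag{5}$$
Define
$$h_F=|\tau(x)-\tau(y)|\in\{0,1,2\},\qquad Z_F=\xi_u(i+1)+\xi_u(i+2).$$
Note that $Z_F\le X_{(u,x)}+X_{(u,y)}$.

A pair of vertices $x,y$ *crosses level* $j\in\mathbb N$ if
$$\min\{\tau(x),\tau(y)\}<j\le\max\{\tau(x),\tau(y)\}.$$
An arc $e$ crosses $j$ if its two ends do, and then $j\in J_e$. A cherry $F$ crosses $j$ if its two heads do, and then $j\in J_F$. A cherry crosses exactly $h_F$ levels. Put
$$m_j=\min\Big(\{\theta\}\cup\{Z_F/h_F:\ F\text{ is a cherry crossing }j\}\Big).$$

A **defect** is any of the following sets of arcs:

1. a single long arc;
2. a wide fork;
3. three short arcs whose underlying edges form a simple path with three edges, such that no hub is the head of two of them.

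Hubs, cherries and defects are determined by the calls alone.

Finally, an arc is *cheap* if $X_e\le9\theta|J_e|$, and *expensive* otherwise. A set of arcs is cheap if all its arcs are. Let $U$ be the union of $J_F$ over all cheap defects $F$.

### 3.2 A deterministic lower bound

**Lemma 6.** If $L\ge1$ is an integer and $\tau(v)\ge L$, then
$$\alpha(v)\ge\sum_{j=1}^Lm_j-\theta\,(8+9|U|).$$

*Proof.* Take a shortest simple path from $s$ to $v$. Orient each of its edges so that the resulting arc attains the length of the edge. This gives arcs $e_1,\dots,e_\ell$, listed in path order, with $\alpha(v)=\sum_kX_{e_k}$. The arcs need not point in the direction of travel.

Group two consecutive arcs into a block whenever they form a cheap cherry. These blocks are disjoint, since a block containing $e_k$ must consist of the two path arcs at the tail of $e_k$. Each remaining arc is a block by itself, called a *single*.

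The path runs from $\tau=0$ to $\tau\ge L$, so each level $j\in\{1,\dots,L\}$ is crossed by some block. Assign $j$ to one such block.

A cherry $F$ receives at most $h_F$ levels, and each of them has $m_j\le Z_F/h_F$. So the sum of $m_j$ over the levels assigned to cherries is at most the sum of $X_e$ over the cheap arcs of the path.

Now let $j$ be assigned to a single $e_k$, so that $j\in J_{e_k}$. We use the first of the following cases that applies.

(a) *The arc $e_k$ is expensive.* Each expensive arc $e$ accounts for at most $|J_e|$ such levels.

(b) *The arc $e_k$ is long.* It is then a cheap defect, so $j\in U$.

(c) *We have $k\le2$ or $k\ge\ell-1$.* Since $e_k$ is short, there are at most 8 such levels in total.

(d) *One of $e_{k\pm1},e_{k\pm2}$ is expensive.* Each expensive arc accounts for at most 8 such levels.

(e) *One of $e_{k\pm1},e_{k\pm2}$ is long.* Let $f$ be a nearest such arc. It is cheap, so $J_f\subseteq U$. At most one arc lies between $e_k$ and $f$, and any such arc is short. The intervals of these two or three arcs unite to an interval with at most 4 elements outside $J_f$. So $j$ is within distance 4 of $U$.

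(f) *The five arcs $e_{k-2},\dots,e_{k+2}$ are all short and cheap.* We claim that $j\in U$. Each of the three consecutive triples among these arcs contains $e_k$, so the claim holds if one of the triples is a defect.

Otherwise, in each triple some hub is the head of two arcs. These two arcs are consecutive, so one of them is the middle arc of the triple. Thus, for each of $e_{k-1},e_k,e_{k+1}$, its head is a hub and is the head of both path arcs incident with it.

Let $u$ be the tail of $e_k$, and let $f\in\{e_{k-1},e_{k+1}\}$ be the other path arc at $u$. If $u$ were the head of $f$, it would also be the head of $e_k$. Hence $u$ is the tail of $f$, and $\{e_k,f\}$ is a cheap fork whose heads are hubs. It is not narrow, because $e_k$ is a single. So it is a cheap defect, and $j\in U$.

At most $9|U|$ integers are within distance 4 of $U$. The number of levels assigned to singles is therefore at most
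$$8+9|U|+\sum_{e\text{ expensive}}(|J_e|+8),$$
where the sum is over arcs of the path. Each such level has $m_j\le\theta$. Each expensive arc has $\theta(|J_e|+8)\le9\theta|J_e|<X_e$. Adding the contributions of cherries and singles gives $\sum_{j\le L}m_j\le\alpha(v)+\theta(8+9|U|)$. $\square$

### 3.3 Cheap defects are rare

**Lemma 7.** There is an absolute constant $C_1$ such that, if $9\theta\le e^{-3}$, then for all $x\ge0$,
$$\mathbb P_\chi\big[|U|>C_1B\theta^3n+x\big]\le e^{-x/3}.$$

*Proof.* Put $\eta=9\theta$. We first bound
$$\Phi=\sum_{F\text{ a defect}}e^{|J_F|}\,\mathbb P_\chi[F\text{ is cheap}].$$

An arc with $|J_e|=\ell$ is cheap with probability at most $(\eta\ell)^\ell/\ell!\le(e\eta)^\ell$. So the long arcs contribute at most
$$n\sum_{\ell\ge3}(\ell+1)(e^2\eta)^\ell=O(n\eta^3).$$

There are at most $3n$ forks. To count defects of the third kind, label the path $w_0w_1w_2w_3$ so that its middle arc is $(w_1,w_2)$. The first two arcs have the form $w_0\to w_1\to w_2$ or $w_0\leftarrow w_1\to w_2$, which gives at most $9n+6n$ choices. The third arc either leaves $w_2$, giving at most 3 choices, or enters $w_2$. In the latter case $w_2$ is not a hub, so there are at most $B$ choices. Hence there are at most $15(B+3)n$ defects of the third kind.

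A defect $F$ of the second or third kind has $|J_F|\le6$. The sums defining its $X_e$ involve at least three distinct variables $\xi_u(j)$. For a wide fork this holds because $|J_F|\ge3$. For a triple it holds because an arc is determined by its tail and $r_e$. If $F$ is cheap, all these variables are at most $2\eta$, which has probability at most $(2\eta)^3$. Altogether, $\Phi\le C_1B\theta^3n/3$ for an absolute constant $C_1$.

Every finite family of integer intervals has a pairwise disjoint subfamily covering at least a third of its union. (Repeatedly select a longest interval and discard those that meet it.) Hence
$$e^{|U|/3}\le\sum_{\mathcal D}\ \prod_{F\in\mathcal D}e^{|J_F|}\,\mathbf 1\{F\text{ is cheap}\},$$
where $\mathcal D$ ranges over all families of defects with pairwise disjoint intervals, including the empty family. The defects in such a family depend on disjoint sets of the variables $\xi_u(j)$. Therefore
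$$\mathbb E_\chi e^{|U|/3}\le\prod_F\big(1+e^{|J_F|}\,\mathbb P_\chi[F\text{ is cheap}]\big)\le e^{\Phi}.$$
Markov's inequality finishes the proof. $\square$

## 4. The total weight of cherries

Define
$$W_j=\sum_{F\text{ a cherry crossing }j}h_F^2,\qquad W=\sum_jW_j=\sum_{F\text{ a cherry}}h_F^3.$$

On a long string of large diamonds, about a quarter of the vertices pull from the left and then push to the right. Each of them gives a cherry with $h_F=2$, so $W\approx2n$. The next lemma shows that this is asymptotically the largest possible value.

**Lemma 8.** For every $\delta\in(0,1/10]$ there is a $B=B(\delta)$ such that, for all $(G,s)$ and all $x\ge0$,
$$\mathbb P\big[W>(2+4\delta)n+20x\big]\le6e^{-\delta x}.$$

*Proof.* For $i\ge0$ let $V_i=\{v:\tau(v)=i\}$, and let $p_i(u)$ be the fraction of the neighbours of $u$ that lie in $V_i$. These are $\mathcal F_i$-measurable, and $\sum_ip_i(u)=1$.

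**Step 1: counting cherries at their heads.** For $i\ge0$ and $v\in V$, set
$$\begin{aligned}
Y^1_{i,v}&=\#\{u:\chi_u(i+1)\in V_i,\ \chi_u(i+2)=v\},\\
Y^2_{i,v}&=\#\{u:\chi_u(i+2)\in V_i,\ \chi_u(i+1)=v\},\\
Y'_{i,v}&=\#\{u\in V_i:\chi_u(i+1)=v\},\\
Y''_{i,v}&=\#\{u\in V_i:\chi_u(i+2)=v\},\\
Y^3_{i,v}&=Y''_{i,v}\,\mathbf 1\{Y'_{i,v}=0\}.
\end{aligned}$$
Quantities with a negative index $i$ are taken to be zero.

By (5), a cherry with tail $u$, interval $\{i+1,i+2\}$ and $h_F>0$ has one of four types. In the table, $x=\chi_u(i+1)$ and $y=\chi_u(i+2)$ are its heads.

| $(\tau(x),\tau(y))$ | $h_F^3$ | $u$ is counted by |
|---|---|---|
| $(i,\ i+2)$ | 8 | $Y^1_{i,y}$ |
| $(i,\ i+1)$ | 1 | $Y^1_{i,y}$ |
| $(i+1,\ i)$ | 1 | $Y^2_{i,x}$ |
| $(i+1,\ i+2)$ | 1 | $Y^3_{i,y}$ |

In the last row, (5) forces $u\in V_i$, and $\tau(y)=i+2$ forces $Y'_{i,y}=0$. A cherry is determined by $(u,i)$, and its heads are hubs. Hence
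$$W\le\sum_{v\in H}\Big(8Y^1_{\tau(v)-2,v}+Y^1_{\tau(v)-1,v}+Y^2_{\tau(v)-1,v}+Y^3_{\tau(v)-2,v}\Big).\tag{6}$$

Given $\mathcal F_i$, each of the vectors $(Y^1_{i,v})_v$ and $(Y^2_{i,v})_v$ is a vector of bin loads, with one independent ball for each vertex $u$. Its means are
$$\mu_{i,v}=\sum_{u\sim v}\frac{p_i(u)}{d_u}.$$
Similarly, $(Y'_{i,v})_v$ and $(Y''_{i,v})_v$ are conditionally independent vectors of bin loads, each with means
$$\nu_{i,v}=\sum_{u\in V_i,\ u\sim v}\frac1{d_u}.$$
Note that
$$\sum_{i,v}\mu_{i,v}=\sum_{i,v}\nu_{i,v}=n.\tag{7}$$

**Step 2: the main term.** Every probability vector $(p_i)$ satisfies
$$2\sum_ip_ip_{i+2}+\sum_ip_ip_{i+1}\le\tfrac12.$$
To see this, let $P$ be the mass of $\{i\equiv0,1\bmod4\}$ and $Q$ the mass of $\{i\equiv1,2\bmod4\}$. Both sets separate $i$ from $i+2$, and exactly one of them separates $i$ from $i+1$. So the left side is at most $P(1-P)+Q(1-Q)\le1/2$. It follows that, for every outcome,
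$$\sum_{v\in V}\big(8\mu_{\tau(v)-2,v}+2\mu_{\tau(v)-1,v}\big)=\sum_u\sum_i\big(8p_i(u)p_{i+2}(u)+2p_i(u)p_{i+1}(u)\big)\le2n.\tag{8}$$

**Step 3: fluctuations.** The indices selected in (6) depend on future calls, so we control all indices at once. Choose $D=D(\delta)\ge1$ so that $\beta:=2e^{-\delta D}\le\delta/20$. Define
$$R^k_i=\sum_v\big(Y^k_{i,v}-(1+\delta)\mu_{i,v}-D\big)_+\quad(k=1,2),\qquad R^3_i=\sum_v\big(Y^3_{i,v}-D\big)_+.$$

Let $Y$ be a sum of independent Bernoulli variables with mean $\mu$. Then $\mathbb Ee^{\delta Y}\le e^{(e^\delta-1)\mu}\le e^{\delta(1+\delta)\mu}$. For $b\ge0$ we have $e^{\delta(Y-b)_+}\le1+e^{-\delta b}(e^{\delta Y}-1)$, so
$$\mathbb Ee^{\delta(Y-b)_+}\le1+e^{-\delta b}\big(e^{\delta(1+\delta)\mu}-1\big).\tag{9}$$
For $b=(1+\delta)\mu+D$, the right side equals $1+e^{-\delta D}(1-e^{-\delta(1+\delta)\mu})$, which is at most $1+\delta\beta\mu$. Negative association now gives
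$$\mathbb E\big[e^{\delta R_i^k}\mid\mathcal F_i\big]\le\exp\Big(\delta\beta\sum_v\mu_{i,v}\Big)\qquad(k=1,2).\tag{10}$$

For $k=3$, condition also on $(Y'_{i,v})_v$. Negative association and (9), with $b=D$, bound the conditional expectation of $e^{\delta R^3_i}$ by
$$\prod_v\Big(1+\mathbf 1\{Y'_{i,v}=0\}\,e^{-\delta D}\big(e^{2\delta\nu_{i,v}}-1\big)\Big).$$
Each factor is nonincreasing in $Y'_{i,v}$, so negative association applies a second time. We have $\mathbb P[Y'_{i,v}=0\mid\mathcal F_i]\le e^{-\nu_{i,v}}$, and $e^{-\nu}(e^{2\delta\nu}-1)\le1-e^{-2\delta\nu}\le2\delta\nu$. Hence
$$\mathbb E\big[e^{\delta R_i^3}\mid\mathcal F_i\big]\le\exp\Big(\delta\beta\sum_v\nu_{i,v}\Big).\tag{11}$$

The variable $R_i^k$ is $\mathcal F_{i+2}$-measurable. Fix $k$ and a parity. Divide $e^{\delta R_i^k}$ by the right side of (10) or (11), and take successive products over the indices $i$ of that parity. These products form a nonnegative supermartingale with mean at most 1. By (7), Fatou's lemma and Markov's inequality, the sum of $R^k_i$ over these $i$ exceeds $\beta n+x$ with probability at most $e^{-\delta x}$. So, with probability at least $1-6e^{-\delta x}$,
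$$\sum_iR^k_i\le2(\beta n+x)\qquad(k=1,2,3).\tag{12}$$

**Step 4: conclusion.** On the event (12), the bounds (6), (8) and (4) give
$$\begin{aligned}
W&\le2(1+\delta)n+11D|H|+\sum_i\big(8R_i^1+R_i^2+R_i^3\big)\\
&\le2(1+\delta)n+\frac{33D}{B}\,n+20\beta n+20x.
\end{aligned}$$
Taking $B=\lceil33D/\delta\rceil$ proves the lemma. $\square$

## 5. Proof of Theorem 1

Fix $\delta\in(0,1/10]$ and take $B=B(\delta)$ from Lemma 8. We have
$$\int_0^\infty e^{-\pi y^2/4}\,dy=1,\qquad\int_0^\infty y^2e^{-\pi y^2/4}\,dy=\frac2\pi.$$
So we can choose $K=K(\delta)\ge1$ with
$$\int_0^Ke^{-\pi y^2/4}\Big(1+\frac{\pi y^2}4\Big)dy\ge\frac32-\delta.$$
We set $\theta=Ka$, where $a>0$ is a small parameter representing the asynchronous time spent per level.

**Lemma 9.** Suppose $2\theta^2\le\delta/(1+\delta)$. For every integer $L\ge1$, with $\mathbb P_\chi$-probability at least $1-\exp(-\delta^2L/(9K^2))$,
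$$\sum_{j=1}^Lm_j\ge\Big(\frac32-2\delta\Big)aL-\frac{1+\delta}{\pi}\,a^3W.$$

*Proof.* Let $0\le z<\theta$, and let $F$ be a cherry crossing $j$. Since $Z_F$ is a sum of two independent exponentials with mean 1,
$$\mathbb P_\chi[Z_F>h_Fz]\ge1-\frac{h_F^2z^2}2\ge\exp\Big(-(1+\delta)\frac{h_F^2z^2}2\Big).$$
The second inequality uses $1-y\ge e^{-y/(1-y)}$ and $h_F^2z^2/2\le2\theta^2\le\delta/(1+\delta)$. These events are increasing in the variables $\xi_u(i)$. By Harris's inequality,
$$\mathbb P_\chi[m_j>z]\ge\exp\big(-(1+\delta)W_jz^2/2\big).$$

Put $w=(1+\delta)a^2W_j/2$. Substituting $z=ay$ and using $e^x\ge1+x$, we get
$$\begin{aligned}
\mathbb E_\chi m_j&\ge a\int_0^Ke^{-wy^2}dy\ \ge\ a\int_0^Ke^{-\pi y^2/4}\Big(1+\frac{\pi y^2}4-wy^2\Big)dy\\
&\ge\Big(\frac32-\delta\Big)a-\frac{1+\delta}\pi\,a^3W_j.
\end{aligned}$$
Summing over $j\le L$ gives $\mathbb E_\chi\sum_{j\le L}m_j\ge(\frac32-\delta)aL-\frac{1+\delta}\pi a^3W$.

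Given the calls, $m_j\in[0,\theta]$ depends only on the vectors $\xi(i)=(\xi_u(i))_{u\in V}$ with $|i-j|\le1$. Thus $\sum_{j\le L}m_j$ is a function of the independent vectors $\xi(1),\dots,\xi(L+1)$, and changing one vector changes it by at most $3Ka$. By the bounded differences inequality, it falls more than $\delta aL$ below its mean with probability at most
$$\exp\Big(-\frac{2\delta^2L^2}{9K^2(L+1)}\Big)\le\exp\Big(-\frac{\delta^2L}{9K^2}\Big).\qquad\square$$

**Proposition 10.** There are $a_0,c,C_2>0$, depending only on $\delta$, such that the following holds for every $a\in(0,a_0]$ and every integer $L\ge1$. With probability at least $1-C_2e^{-cL}$, every vertex $v$ with $\tau(v)\ge L$ satisfies
$$\alpha(v)\ge\Big(\frac32-5\delta\Big)aL-\Big(\frac2\pi+4\delta\Big)a^3n.$$

*Proof.* Choose $a_0$ so small that
$$9Ka_0\le e^{-3},\qquad2K^2a_0^2\le\frac{\delta}{1+\delta},\qquad\frac{20(1+\delta)}\pi a_0^2\le\delta,\qquad9C_1BK^4a_0\le\delta.$$
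We may assume $L\ge8K/\delta$, since smaller $L$ are covered by enlarging $C_2$. Then $8\theta\le\delta aL$.

Apply Lemma 7 with $x=\delta L/(9K)$, Lemma 8 with $x=L$, and Lemma 9. The total failure probability is at most
$$e^{-\delta L/(27K)}+6e^{-\delta L}+e^{-\delta^2L/(9K^2)}.$$
Outside the failure events, the conclusion of Lemma 9 holds, and also
$$9\theta|U|\le9C_1BK^4a^4n+\delta aL\le\delta a^3n+\delta aL$$
and
$$\frac{1+\delta}\pi a^3W\le\frac{(1+\delta)(2+4\delta)}\pi a^3n+\delta aL\le\Big(\frac2\pi+3\delta\Big)a^3n+\delta aL.$$
Substituting these bounds into Lemma 6 proves the proposition. $\square$

*Proof of Theorem 1.* Choose $\delta\in(0,1/10]$ so small that
$$\rho:=\frac{3/2+\pi\delta}{3/2-5\delta}$$
satisfies $\rho\kappa\le\kappa+\varepsilon$. Take $a_0,c,C_2$ from Proposition 10, and let $C=\max\{C_2,\rho/a_0\}$. Given $t>0$, put
$$a=\min\Big\{a_0,\Big(\frac{\pi t}{4n}\Big)^{1/3}\Big\},\qquad L=\lfloor g(t)\rfloor+1.$$
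Then $a^3n\le\pi t/4$ and $t/a\le\kappa n^{1/3}t^{2/3}+t/a_0$. Hence $L>g(t)\ge\rho t/a$, and
$$\Big(\frac32-5\delta\Big)aL-\Big(\frac2\pi+4\delta\Big)a^3n>\Big(\frac32+\pi\delta\Big)t-\Big(\frac12+\pi\delta\Big)t=t.$$
The condition $\tau(v)>g(t)$ is equivalent to $\tau(v)\ge L$. By Proposition 10, with probability at least $1-Ce^{-cg(t)}$, every such $v$ has $\alpha(v)>t$. Inequality (2) follows by taking a vertex $v$ with $\tau(v)=S$. $\square$

## 6. Consequences and sharpness

### 6.1 Expectations

The bound $\mathbb EA=\Omega(\log n)$ is from [1]. We use the following explicit form.

**Lemma 11.** The variable $A$ stochastically dominates the maximum of $n-1$ independent exponentials of rate $2n/(n-1)$. In particular, $\mathbb EA\ge1/4$, and both $\mathbb EA$ and $\operatorname{gst}_{\mathsf a}(G)$ are at least $(\frac12-o(1))\log n$.

*Proof.* Give each arc $(u,v)$ an independent Poisson clock of rate $1/d_u+1/d_v$. When it rings, let $u$ inform $v$ if $u$ is informed. The informed set then has the same jump rates as in the asynchronous protocol.

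A vertex $v\ne s$ cannot be informed before the first ring of an arc with head $v$. These first rings are independent exponentials, with rates $\lambda_v$ satisfying $\sum_{v\in V}\lambda_v=2n$. The function $\lambda\mapsto\log(1-e^{-\lambda t})$ is increasing and concave, so
$$\mathbb P[A\le t]\le\prod_{v\ne s}(1-e^{-\lambda_vt})\le\big(1-e^{-2nt/(n-1)}\big)^{n-1}.$$
This gives $\mathbb EA\ge\frac{n-1}{2n}\sum_{i=1}^{n-1}\frac1i$. It also gives $\mathbb P[A\le\frac{n-1}{2n}\log(n-1)]\le1/e$, which bounds $\operatorname{gst}_{\mathsf a}(G)$ from below. $\square$

*Proof of Corollary 2.* The function $g$ is an increasing concave bijection of $(0,\infty)$. For each integer $\ell\ge1$, applying (2) with $t=g^{-1}(\ell)$ gives
$$\mathbb P[S>\ell]\le\mathbb P[g(A)>\ell]+Ce^{-c\ell}.$$
Summing over $\ell$ and using Jensen's inequality,
$$\mathbb ES\le\mathbb Eg(A)+O_\varepsilon(1)\le g(\mathbb EA)+O_\varepsilon(1).$$
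Since $\mathbb EA\ge1/4$, the additive constant can be absorbed into $C_\varepsilon\mathbb EA$. $\square$

### 6.2 The string of diamonds

The construction below is from [1], with extra leaves as in [2]. We need a bound on its asynchronous spread time with the correct leading constant.

Let $t=t(n)\ge1$ with $t=o(n)$, and put
$$m=\Big\lfloor\Big(\frac{nt^2}{2\pi}\Big)^{1/3}\Big\rfloor,\qquad k=\Big\lfloor\frac{n-1}m\Big\rfloor-1.$$
Then $m\to\infty$ and $k\sim n/m\to\infty$. Take *spine* vertices $v_0,\dots,v_m$, and join each pair $v_{i-1},v_i$ by $k$ internally disjoint paths of length two. Attach leaves to $v_m$ to bring the number of vertices to $n$. Call this graph $G_{n,t}$.

The graph distance from $v_0$ to $v_m$ is $2m$. So $S\ge m$ for every starting vertex, and
$$S\ge2m=(\kappa-o(1))\,n^{1/3}t^{2/3}\qquad\text{if }s=v_0.\tag{13}$$

Let $\Delta_i$ be the minimum of $X_{(u,v_{i-1})}+X_{(u,v_i)}$ over the $k$ common neighbours $u$ of $v_{i-1}$ and $v_i$. Let $M$ be the maximum of $\min_{v\sim u}X_{(u,v)}$ over the non-spine vertices $u$. All neighbours of a non-spine vertex lie on the spine. Hence
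$$A\le\sum_{i=1}^m\Delta_i+M\quad\text{if }s=v_0,\qquad A\le\sum_{i=1}^m\Delta_i+2M\quad\text{for every }s.\tag{14}$$

By Lemma 5, $M$ is the maximum of at most $n$ independent exponentials with mean 1. So $\mathbb EM\le1+\log n$ and $\mathbb P[M>3\log n]\le n^{-2}$. The $\Delta_i$ are independent and identically distributed. With $z=x/(2\sqrt k)$,
$$\mathbb P[\sqrt k\,\Delta_i>x]=\big((1+z)e^{-z}\big)^k=\exp\Big(-\frac{x^2}4\int_0^1\frac{w\,dw}{1+wz}\Big).$$
As $k$ increases from 1 to $\infty$, this decreases from $(1+x/2)e^{-x/2}$ to $e^{-x^2/8}$. Consequently,
$$\sqrt k\,\mathbb E\Delta_i\to\sqrt{2\pi},\qquad\mathbb Ee^{\sqrt k\,\Delta_i/4}\le4.\tag{15}$$
Since $m\sqrt{2\pi/k}\sim t$, the sum $\sum_i\Delta_i$ has mean $(1+o(1))t$ and variance $O(m/k)=o(t^2)$. In particular,
$$\mathbb EA\le(1+o(1))t+\log n+1\qquad\text{if }s=v_0.\tag{16}$$

*Proof of Theorem 3.* Take $G_{n,t}$ and $s=v_0$. The bound on $S$ is (13). Since $\log n=o(t)$, the bound on $\mathbb EA$ follows from (16). The bound on $A$ in probability follows from (14), Chebyshev's inequality and the tail bound for $M$. Finally, $t=o(n^{1/3}t^{2/3})$, so the linear terms in Theorem 1 and Corollary 2 are negligible on these graphs. Neither statement can therefore hold with a constant smaller than $\kappa$. $\square$

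### 6.3 Proof of Corollary 4

**Expected spread times.** By Corollary 2 and Lemma 11, for each fixed $\varepsilon>0$,
$$\frac{\mathbb ES}{\mathbb EA}\le(\kappa+\varepsilon)\Big(\frac{(2+o(1))\,n}{\log n}\Big)^{1/3}+C_\varepsilon.$$
Since $2\kappa^3=8/\pi$ and $\varepsilon$ is arbitrary, this gives the upper bound.

For the lower bound, take $G_{n,t}$ with $t=2\log n$ and $s=v_0$. By (13) and (16),
$$\frac{\mathbb ES}{\mathbb EA}\ge(1-o(1))\frac{\kappa\,n^{1/3}(2\log n)^{2/3}}{3\log n}=\Big(\frac{16}{27\pi}-o(1)\Big)^{1/3}\Big(\frac n{\log n}\Big)^{1/3}.$$

**Guaranteed spread times.** Apply (2) with $\varepsilon=1$ and $t=\operatorname{gst}_{\mathsf a}(G)$, which is $\Omega(\log n)$ by Lemma 11. For large $n$ and every starting vertex, this gives $\mathbb P[S>\lfloor g(t)\rfloor]\le2/n$. Restarting the protocol from $s$ after $\lfloor g(t)\rfloor$ rounds can only delay it, so
$$\mathbb P[S>2g(t)]\le(2/n)^2\le1/n.$$
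Thus $\operatorname{gst}_{\mathsf s}(G)\le2g(t)=O\big(t\,(n/\log n)^{1/3}\big)$.

For the lower bound, take $G=G_{n,2\log n}$ again. Then $\operatorname{gst}_{\mathsf s}(G)\ge m=\Omega(n^{1/3}\log^{2/3}n)$. By (15) and Markov's inequality,
$$\mathbb P\Big[\sum_i\Delta_i>\frac{8m}{\sqrt k}\Big]\le4^me^{-2m}\le e^{-m/2}.$$
For large $n$ we have $e^{-m/2}+n^{-2}\le1/n$. So (14) gives $\operatorname{gst}_{\mathsf a}(G)\le8m/\sqrt k+6\log n=O(\log n)$, and the ratio is $\Omega((n/\log n)^{1/3})$. $\square$

**Remark.** The constant $\kappa$ in Theorem 1 and Corollary 2 is exact, but we do not determine the exact constant in Corollary 4. For expected spread times, our bounds place it between $0.573$ and $1.366$. The ratio is largest when $\mathbb EA=\Theta(\log n)$, where the wait for the last few vertices has the same order as the time needed to cross the graph.
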